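# On the Robustness of English Auctions: Minimax Regret with Interdependent Values and Asymmetric Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anunrojwong, Balseiro and Besbes showed that a second-price auction with a random reserve minimizes worst-case regret when bidders are symmetric and have independent or affiliated private values. We solve the problem without symmetry and without private values. Signals are affiliated, each value may be any monotone function of all the signals, and the highest signal carries the highest value. The seller knows neither the prior nor the valuation functions. She knows only a bound on values and a bound $1/m$ on any bidder's chance of holding the highest signal, given its level.

We prove that an *English auction with a secret random reserve* minimizes worst-case regret among all mechanisms, in an equilibrium that requires no beliefs. The minimax regret is exactly that of $m$ i.i.d. private-value bidders. The proof rests on a sharp inequality between the distribution of the auction price and that of the surplus. We also show that the first-price auction with an announced random reserve is optimal in the symmetric Milgrom–Weber model. Finally, in large markets of independent, heterogeneous bidders, we show that the minimax regret against Myerson's revenue converges to $0.2814\ldots$, and that a second-price auction with a random reserve attains this limit.

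**Keywords:** prior-independent mechanism design, minimax regret, interdependent values, English auction, first-price auction.

## 1 Introduction

A seller who has little data about her buyers is unlikely to know the distribution of their values. She is also unlikely to know whether the buyers are alike, or whether one buyer's information matters to another. A bidder on a painting cares about its authenticity and resale price, and her rivals may know something about both. The call for detail-free institutions (Wilson 1987) applies to all of these features.

Anunrojwong, Balseiro and Besbes (2025), henceforth ABB, settled the case in which only the distribution is unknown. With $n$ i.i.d. private values in $[0,1]$, a second-price auction with a suitable random reserve minimizes the worst-case gap between surplus and revenue. The same holds for exchangeable, affiliated private values. We write $R_n$ for this minimax regret.

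Their argument treats the surplus and the price as two order statistics of one exchangeable sample. With interdependent values they are instead unknown functions of the whole signal profile. With asymmetric bidders, even the appropriate measure of competition is unclear. We show that the problem still has an exact solution. The optimal format is a familiar one, since auction houses commonly run ascending auctions and keep their reserves secret (Ashenfelter 1989).

### 1.1 Summary of Main Contributions

**Interdependent values and asymmetric bidders.** Call a market *$m$-competitive* if, given the level of the highest signal, no bidder holds it with probability above $1/m$. A symmetric market with $n$ bidders is $n$-competitive. Theorem 1 shows that the minimax regret over $m$-competitive affiliated environments, and their mixtures, equals $R_m$ for every number of bidders $n\ge m$. An English auction with a secret random reserve attains it in an ex post equilibrium. No mechanism has a better guarantee, even if it is tailored to the environment.

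| $m$ | 2 | 3 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|
| $R_m$ | 0.3238 | 0.3093 | 0.2979 | 0.2896 | 0.2815 |

*Table 1: The constants computed by ABB. Theorem 1 shows that they are the minimax regrets of $m$-competitive markets.*

**A comparison principle.** Fix any such environment and any reserve. The revenue of the English auction stochastically dominates that of a second-price auction among $m$ i.i.d. private-value bidders who generate the same distribution of surplus (Proposition 1). Guarantees based on side information about the surplus therefore carry over to the general model (Corollary 1).

**Non-truthful formats.** ABB ask how first-price auctions should be designed robustly. Theorem 2 shows that, in the symmetric model of Milgrom and Weber (1982), first-price and second-price auctions with an announced random reserve are optimal among all mechanisms.

**The second-best benchmark.** ABB also ask about regret relative to a seller who knows the prior. Theorem 3 determines it asymptotically for independent, non-identical bidders, none of whom is dominant. It determines it exactly for ABB's two classes of positively dependent values, when the informed seller faces interim participation constraints. We do not resolve this benchmark for exactly i.i.d. bidders.

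### 1.2 Related Work

Minimax regret pricing goes back to Bergemann and Schlag (2008). With arbitrarily correlated private values, competition does not help and the minimax regret remains $1/e$; see ABB and Zhang (2022). The i.i.d. analysis has been extended to support information (Anunrojwong, Balseiro and Besbes 2023), to several units (Anunrojwong 2026), and to known expected order statistics (Bachrach et al. 2026). Tang and Wang (2026) study a seller who knows the distribution of one order statistic. All of these papers assume private values. Our reserve distribution and worst-case distribution are those of ABB. Our contribution is the proof that they remain optimal in a much larger model.

The English auction equilibrium we use is due to Milgrom and Weber (1982); see Krishna (2003) for asymmetric bidders. Lopomo (2001) studies the optimality of English auctions followed by a final offer when the prior is known. Chawla, Fu and Karlin (2014) and Roughgarden and Talgam-Cohen (2016) use related mechanisms to approximate optimal revenue under interdependence, the latter also without knowledge of the prior.

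The closest antecedent of our comparison principle is Bergemann, Brooks and Morris (2019). For a known distribution of a common value, they show that the standard formats have the same revenue guarantee over symmetric affiliated information structures. Their worst case is the maximum of independent signals, and our Theorem 2 is in the same spirit. Our Lemma 2 needs neither symmetry nor a common value, and it controls the whole distribution of the price. For exchangeable private values it reduces to Lemma 1 of ABB. To our knowledge, Theorem 1 is the first exact minimax regret result for auctions in which both the prior and the form of interdependence are unknown.

## 2 Problem Formulation

One item is for sale to $n\ge2$ risk-neutral bidders with quasilinear utility. Bidder $i$ observes a signal $s_i\in[0,1]$ and has value $v_i(s)\in[0,1]$, where $s=(s_1,\dots,s_n)$. The *surplus* is $W(s)=\max_i v_i(s)$. We impose two conditions.

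- **(V1)** Each $v_i$ is continuous, nondecreasing in every signal, and strictly increasing in $s_i$.
- **(V2)** If $s_i=\max_j s_j$, then $v_i(s)=W(s)$.

An *environment* consists of such valuation functions and a law for $s$.

**Admissible environments.** A density $f$ is *affiliated* if $f(s)f(s')\le f(s\vee s')f(s\wedge s')$ for all $s,s'$. Here $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. For a law with a density, let
$$K_i(x)=\Pr(s_i=\max s\le x),\qquad K(x)=\sum_iK_i(x)=\Pr(\max s\le x).$$

**Definition 1.** Let $2\le m\le n$ be an integer. A density is *$m$-competitive* if $K_i'\le K'/m$ almost everywhere for every $i$. The class $\mathcal E_{n,m}$ consists of the environments whose signal law lies in the weakly closed convex hull of the affiliated $m$-competitive densities.

**Seller's problem.** A mechanism is any game form in which each bidder can opt out and receive zero. Given an environment and a Bayes–Nash equilibrium, its *regret* is
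$$\mathbb E[W(s)]-\mathbb E[\text{total payments}].$$
The seller chooses a mechanism, together with an equilibrium for each environment, to minimize the supremum of regret over $\mathcal E_{n,m}$.

**The English auction with a secret reserve.** The auction $\mathrm{ENG}(\Phi)$ runs as follows.

1. The seller privately draws a reserve $r$ from $\Phi$.
2. A price clock rises from zero, and bidders exit publicly and irrevocably. The clock stops, at a price $P$, when a single *finalist* remains. If the last bidders exit together, one of them is chosen at random as the finalist.
3. If $r\le P$, the finalist buys at $P$. Otherwise he receives a take-it-or-leave-it offer at $r$.

We write $\mathrm{SPA}(\Phi)$ for the second-price auction with reserve distribution $\Phi$.

### 2.1 Problem Formulation Discussion

**Valuations.** Conditions (V1) and (V2) cover private values ($v_i=s_i$) and pure common values ($v_i=W$). They cover hybrids such as $v_i=(s_i+c(s))/2$, where $c$ is any continuous nondecreasing function with values in $[0,1]$, symmetric or not. They also cover symmetric Milgrom–Weber valuations that are strictly increasing in the own signal and rank bidders by their signals.

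**Signals.** Every exchangeable density is $n$-competitive. Affiliated laws with atoms or singular parts are handled by *grid approximation*: partition $[0,1]^n$ into equal cubes and spread the mass of each cube uniformly over it. Coordinatewise monotone maps preserve affiliation (Milgrom and Weber 1982), so the resulting densities are affiliated. They converge weakly to the original law as the grid is refined.

Thus $\mathcal E_{n,n}$ allows every exchangeable affiliated law and every mixture of such laws. Mixtures represent market conditions that nobody need observe, and they need not be affiliated.

The class $\mathcal E_{n,m}$ also contains every environment with $m$ i.i.d. private values and $n-m$ bidders of value zero. To see this, approximate the former by i.i.d. densities on $[\delta,1]$ and the latter by uniform densities on $[0,\delta]$.

**Equilibrium.** Our lower bounds hold for every equilibrium of every mechanism. The upper bound in Theorem 1 concerns the usual efficient equilibrium, in which bidders know the valuation functions but need not know the prior. With interdependent values there can be other equilibria, about which we make no claim. With private values the outcome is the dominant-strategy outcome of $\mathrm{SPA}(\Phi)$.

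### 2.2 Known Results

Let $r_m\in(0,1/m)$ be the unique solution of $(1-r)^{m-1}+\log r+\sum_{k=1}^{m-1}(1-r)^k/k=0$ in that interval. Define
$$\Phi_m(v)=\sum_{k\ge m}\frac1k\Big(1-\frac{r_m}{v}\Big)^{k-m+1}\quad\text{for }v\in[r_m,1],$$
$$R_m=(1-r_m)^{m-1}-\int_{r_m}^1\Big(1-\frac{r_m}{v}\Big)^{m-1}dv.$$
Let $F_m^*$ be the distribution with quantile function $Q_m(u)=\min\{1,\,r_m/(1-u)\}$.

**Fact A** (ABB, Theorem 1 and its proof, and Corollary 2). *The function $\Phi_m$ is a distribution function on $[r_m,1]$. For any $m$ i.i.d. private values in $[0,1]$, the regret of $\mathrm{SPA}(\Phi_m)$ is at most $R_m$. Under $F_m^*$, the expected highest value is $R_m+1-(1-r_m)^m$. Moreover, $R_m\to R_\infty\approx0.281494$.*

**Fact B** (four functions theorem; Karlin and Rinott 1980, Theorem 2.1). *Suppose that nonnegative measurable functions on a box in $\mathbb R^d$ satisfy $f_1(u)f_2(u')\le f_3(u\vee u')f_4(u\wedge u')$ for all $u,u'$. Then $\int f_1\int f_2\le\int f_3\int f_4$.*

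## 3 Analysis of Minimax Regret for Interdependent Valuations

**Theorem 1 (Optimal mechanism and minimax regret).** *Let $n\ge m\ge2$.*

1. *For all valuation functions satisfying (V1) and (V2), $\mathrm{ENG}(\Phi_m)$ has an ex post equilibrium that does not depend on the signal law. Its regret is at most $R_m$ in every environment of $\mathcal E_{n,m}$.*
2. *There is an environment in $\mathcal E_{n,m}$ in which every Bayes–Nash equilibrium of every mechanism has regret at least $R_m$.*

*Hence the minimax regret over $\mathcal E_{n,m}$ is $R_m$, and $\mathrm{ENG}(\Phi_m)$ attains it.*

**Remark.** Neither the mechanism nor its guarantee depends on $n$. In the worst case, the seller is protected by the absence of a dominant bidder, and additional bidders help only by reducing concentration.

### 3.1 Key Ideas for the Proof of Theorem 1

The clock stops at the surplus that would be available if the winner's signal were lowered to the runner-up's. The winner earns a rent at level $t$ when this change takes the surplus from above $t$ to at most $t$. We must bound the probability of that event for an arbitrary monotone function $W$.

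We reveal the signal profiles in increasing order of their highest coordinate. By affiliation, learning that bidder $i$ sits at the current frontier makes weak rivals less likely. If his rivals are weak, then either the surplus is low or $i$ himself earns a rent. The rent events of different bidders are disjoint, and each bidder occupies at most a $1/m$ share of the frontier. These observations give a differential inequality that is tight for $m$ i.i.d. private values.

### 3.2 Equilibrium of the English Auction

Let $\check s$ be the profile obtained from $s$ by lowering its highest coordinate to the second-highest. Set $P(s)=W(\check s)$. Then $P$ is continuous and $P\le W$.

**Lemma 1.** *The auction $\mathrm{ENG}(\Phi)$ has an ex post equilibrium in which a bidder with the highest signal buys at price $\max\{P(s),r\}$ if $W(s)\ge r$, and there is no sale otherwise.*

*Proof.* Suppose that the bidders in a set $J$ have exited, with inferred signals $z_J$. Let $\pi(x)$ be the value of $W$ when these bidders have signals $z_J$ and all active bidders have signal $x$. By (V1) and (V2), $\pi$ is continuous and strictly increasing for $x\ge\max z_J$, where the empty maximum is zero.

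An active bidder with signal $x$ exits at price $\pi(x)$, and the others infer his signal by inverting $\pi$. Inferences at prices outside the range of $\pi$ may be arbitrary. A finalist accepts an offer $r$ if and only if his value at the inferred profile is at least $r$.

Fix $s$, $r$ and a bidder $i$, and let $y=\max_{j\ne i}s_j$. Suppose that his rivals follow these strategies. While $i$ is active, they exit in increasing order of their signals and reveal those signals. Therefore, whatever strategy $i$ uses, he can become the finalist only at the price $W(y,s_{-i})=v_i(y,s_{-i})$. His payoff is thus at most
$$\big(v_i(s)-\max\{v_i(y,s_{-i}),r\}\big)^+.$$
If $s_i>y$, the prescribed strategy makes him the finalist and attains this bound. If $s_i\le y$, the bound is zero and the prescribed strategy yields zero. The stated outcome follows. $\square$

### 3.3 Comparing the Price with the Surplus

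Define the increasing concave function
$$h_m(g)=m\,g^{1-1/m}-(m-1)g,\qquad g\in[0,1].$$
If the highest of $m$ i.i.d. variables has distribution function $G$, then the second-highest has distribution function $h_m(G)$.

**Lemma 2.** *In every environment of $\mathcal E_{n,m}$ and for every $t$,*
$$\Pr(P\le t)\le h_m\big(\Pr(W\le t)\big).\tag{1}$$

*Proof.* In Steps 1–3 the law has an affiliated density $f$, so ties have probability zero. Fix $t$ and define
$$\begin{aligned}
a(x)&=\Pr(W\le t,\ \max s\le x),\\
b_i(x)&=\Pr(P\le t,\ s_i=\max s\le x),\\
\rho_i(x)&=\Pr(P\le t<W,\ s_i=\max s\le x).
\end{aligned}$$
Let $b=\sum_ib_i$. Since $P\le W$, we have $b=a+\sum_i\rho_i$. We must bound $b(1)=\Pr(P\le t)$.

**Step 1 (Affiliation).** Fix $i$, and write $(x,u)$ for the profile with $s_i=x$ and $s_{-i}=u$. Let
$$D_i=\{u\in[0,1]^{n-1}:\ W(\max u,\,u)\le t\}.$$
This set is decreasing because $W$ is nondecreasing. When $i$ has the highest signal, $P\le t$ if and only if $s_{-i}\in D_i$. The functions $K_i$ and $b_i$ are absolutely continuous. With $B_x=[0,x]^{n-1}$, their derivatives are, almost everywhere,
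$$K_i'(x)=\int_{B_x}f(x,u)\,du,\qquad b_i'(x)=\int_{B_x\cap D_i}f(x,u)\,du.$$
For $y\le x$ and $u,u'\in B_x$, affiliation and the monotonicity of $D_i$ give
$$f(x,u)\mathbf 1_{D_i}(u)\cdot f(y,u')\le f(x,u\vee u')\cdot f(y,u\wedge u')\mathbf 1_{D_i}(u\wedge u').$$
Apply Fact B on $B_x$ and then integrate over $y\in[0,x]$. This yields
$$b_i'(x)\,K(x)\le K_i'(x)\,\Pr(s_{-i}\in D_i,\ \max s\le x).\tag{2}$$

**Step 2 (Weak rivals imply low surplus or a rent).** Suppose that $s_{-i}\in D_i$. If $s_i\le\max s_{-i}$, then $W(s)\le t$ by monotonicity. Otherwise $i$ has the highest signal and $P(s)\le t$, so either $W\le t$ or $P\le t<W$. The probability in (2) is therefore at most $a(x)+\rho_i(x)$. Summing over $i$ gives, almost everywhere,
$$K\,b'\le K'a+\sum_iK_i'\,\rho_i.\tag{3}$$

**Step 3 (Competition).** Now let $f$ be $m$-competitive, and fix $g\in(0,1]$ with $g\ge\Pr(W\le t)$. Using $K_i'\le K'/m$, $\sum_i\rho_i=b-a$ and $a\le g$ in (3), we obtain
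$$K\,b'\le K'\Big(a+\frac{b-a}{m}\Big)\le\frac{K'}{m}\big(b+(m-1)g\big).$$
Choose $x_0$ with $K(x_0)=g$. The last inequality says that $\big(b+(m-1)g\big)K^{-1/m}$ is nonincreasing on $[x_0,1]$. Since $b(x_0)\le K(x_0)=g$ and $K(1)=1$,
$$b(1)+(m-1)g\le m\,g^{1-1/m}.$$
Taking the infimum over admissible $g$ proves (1).

**Step 4 (Mixtures and limits).** Inequality (1) is preserved under mixtures because $h_m$ is concave. Now suppose that laws $\nu_k$ satisfy (1) and converge weakly to $\nu$. Since $P$ and $W$ are continuous, the portmanteau theorem gives
$$\nu(P<t)\le\liminf_k\nu_k(P\le t)\le h_m\big(\limsup_k\nu_k(W\le t)\big)\le h_m\big(\nu(W\le t)\big).$$
Apply this at $t+\delta$ and let $\delta\downarrow0$. $\square$

**Proposition 1 (Comparison principle).** *Take an environment in $\mathcal E_{n,m}$, and let $G$ be the distribution function of $W$. For every reserve $r$, the revenue of the English auction first-order stochastically dominates that of the second-price auction with reserve $r$ and $m$ i.i.d. private values drawn from $G^{1/m}$.*

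*Proof.* By Lemma 1, the English revenue exceeds $t\ge0$ with probability $\Pr(W\ge r)$ if $t<r$, and with probability $\Pr(P>t)$ if $t\ge r$. The same formulas hold for the second-price auction, with the two highest values in place of $W$ and $P$. These values have distribution functions $G$ and $h_m(G)$, so the claim follows from Lemma 2. $\square$

### 3.4 Proof of Theorem 1

The lower bound is an application of Myerson (1981). We state it with a perturbation that will be needed in Section 4.

**Lemma 3.** *Let $\varepsilon\in[0,1)$ and $q(u)=(1-\varepsilon)Q_m(u)+\varepsilon u$. Suppose that $m$ bidders have private values $q(u_i)$, with $u_i$ i.i.d. uniform on $[0,1]$, and that any other bidders have value zero. Then every Bayes–Nash equilibrium of every mechanism has regret at least $(1-\varepsilon)R_m-\varepsilon$.*

*Proof.* Bidders of value zero pay at most zero in expectation. For the others, let $X_i(u)$ and $U_i(u)$ be the interim winning probability and utility. Since $q$ is Lipschitz, the envelope theorem gives $U_i'=q'X_i$ almost everywhere. Participation gives $U_i(0)\ge0$. Bidder $i$'s expected payment is therefore at most $\int_0^1\psi X_i\,du$, where
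$$\psi(u)=q(u)-(1-u)q'(u)=(1-\varepsilon)\mathbf 1\{u>1-r_m\}+\varepsilon(2u-1).$$
As there is one item, revenue is at most $(1-\varepsilon)\big(1-(1-r_m)^m\big)+\varepsilon$. By Fact A, the expected surplus is at least $(1-\varepsilon)\big(R_m+1-(1-r_m)^m\big)$. Subtracting proves the lemma. $\square$

*Proof of Theorem 1.* Use the equilibrium of Lemma 1. The i.i.d. environment in Proposition 1 has the same expected surplus as the given one, and weakly lower expected revenue at every reserve. Averaging over $r\sim\Phi_m$ and applying Fact A proves part 1.

For part 2, take $m$ i.i.d. private values from $F_m^*$ and $n-m$ bidders of value zero. This environment lies in $\mathcal E_{n,m}$ by Section 2.1, and Lemma 3 applies with $\varepsilon=0$. $\square$

### 3.5 Side Information and Large Markets

Proposition 1 does not refer to regret, so it applies to other objectives as well.

**Corollary 1.** *Let $\mathcal G$ be any set of distributions on $[0,1]$, and let $\Phi$ be any reserve distribution. Restrict attention to environments whose surplus distribution lies in $\mathcal G$. Then the worst-case revenue, regret and revenue-to-surplus ratio of $\mathrm{ENG}(\Phi)$ over $\mathcal E_{n,m}$ equal those of $\mathrm{SPA}(\Phi)$ over $m$ i.i.d. private values.*

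*Proof.* Proposition 1 gives one inequality. The other holds because the i.i.d. environments embed in $\mathcal E_{n,m}$. $\square$

For example, suppose that the seller knows $\mathbb E[W]=\mu\in(0,1)$, and let $c$ solve $1-\int_c^1(1-c/v)^m\,dv=\mu$. For $m$ i.i.d. private values, Bachrach et al. (2026, Theorem 1) construct a random reserve that guarantees revenue $1-(1-c)^m$. They also exhibit a feasible distribution under which no Bayesian mechanism earns more. By Corollary 1, the English auction with their reserve distribution is maximin optimal among all mechanisms over the environments in $\mathcal E_{n,m}$ with $\mathbb E[W]=\mu$.

In large markets, Definition 1 can be replaced by a bound on each bidder's overall chance of having the highest signal.

**Proposition 2.** *Suppose that the signal law is affiliated and that $\Pr(s_i=\max s)\le\alpha\le1$ for all $i$. Then, for every $m\ge2$, the regret of $\mathrm{ENG}(\Phi_m)$ is at most $R_m+\alpha\big(1+\log(1/\alpha)\big)$.*

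*Proof.* Let $h(g)=g(1+\log(1/g))$ on $[0,1]$, with $h(0)=0$, and let $h(g)=1$ for $g>1$. This function is concave, hence subadditive. Also $h\le h_m$ on $[0,1]$, because $m(g^{-1/m}-1)\ge\log(1/g)$.

First suppose that the law has an affiliated density. Put $g=\Pr(W\le t)+\alpha$. Since $\rho_i\le\alpha$, inequality (3) gives $Kb'\le gK'$. If $g\le1$, integrating from a point where $K=g$ gives $b(1)\le h(g)$. If $g>1$, this bound is trivial. Therefore
$$\Pr(P\le t)\le h_m\big(\Pr(W\le t)\big)+h(\alpha).\tag{4}$$

For a general affiliated law, use grid approximations. The event $\{s_i=\max s\}$ is closed, so its probability under the approximations is at most $\alpha+o(1)$. The limit argument in Step 4 of Lemma 2 then yields (4).

By the tail formulas in Proposition 1, expected revenue falls short of that in the i.i.d. comparison environment by at most $h(\alpha)$. Fact A completes the proof. $\square$

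## 4 Minimax Regret of Sealed-Bid Auctions

Call an environment *smooth symmetric* if it has two properties:

- Its signal density is continuous, strictly positive, exchangeable and affiliated.
- There is a function $v$, symmetric in its last $n-1$ arguments, such that $v_i(s)=v(s_i,s_{-i})$ for all $i$.

In this section the seller draws the reserve and announces it before bidding.

We recall the symmetric equilibria of Milgrom and Weber (1982, Section 7). Let $Y=\max_{j\ne1}s_j$, with conditional distribution $F_Y(\cdot\mid x)$ and density $f_Y(\cdot\mid x)$ given $s_1=x$. Define
$$w(x)=\mathbb E[v_1\mid s_1=x,\ Y\le x],\qquad \bar v(x)=\mathbb E[v_1\mid s_1=x,\ Y=x],$$
$$\eta(x)=\frac{f_Y(x\mid x)}{F_Y(x\mid x)},\qquad L(y\mid x)=\exp\Big(-\int_y^x\eta(z)\,dz\Big).$$
The function $w$ is continuous. By (V1) and their Theorem 5, it is strictly increasing and satisfies $w\le\bar v$.

With reserve $r$, a bidder participates if and only if $w(x)\ge r$. Let $x_r$ be the lowest participating signal, if there is one. A participant bids $\bar v(x)$ in the second-price auction. In the first-price auction he bids
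$$\beta_r(x)=r\,L(x_r\mid x)+\int_{x_r}^x\bar v(y)\,dL(y\mid x).$$

**Theorem 2.** *Over smooth symmetric environments with $n$ bidders, the minimax regret among all mechanisms is $R_n$. Both the first-price and the second-price auction attain it, in the equilibria above, when the announced reserve is drawn from $\Phi_n$.*

*Proof.* For $m=n$ and $\varepsilon>0$, the environment of Lemma 3 with signals $u_i$ is smooth symmetric. Letting $\varepsilon\downarrow0$ gives the lower bound. For the upper bounds, note that symmetry and (V2) imply
$$\mathbb E[W]=\int_0^1w\,dK=\mathbb E\big[\max_iw(s_i)\big].\tag{5}$$

**Second-price auction.** Since $\bar v\ge w$, revenue at every profile is at least that of a second-price auction with private values $w(s_i)$. That environment belongs to $\mathcal E_{n,n}$, and by (5) it has the same expected surplus. Theorem 1 bounds its regret by $R_n$.

**First-price auction.** For $y_1,y_2\le x$ and $u,u'\in[0,x]^{n-2}$, affiliation gives
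$$f(x,y_2,u)\,f(y_1,x,u')\le f(x,x,u\vee u')\,f(y_1,y_2,u\wedge u').$$
Let $J(x)=\int_{[0,x]^{n-2}}f(x,x,u)\,du$. Apply Fact B, which is unnecessary if $n=2$, and integrate over $y_1$ and $y_2$. This gives $K_1'K_2'\le JK$. Since $K_1'=K_2'=K'/n$,
$$\eta=\frac{(n-1)J}{K_1'}\ge\frac{n-1}{n}\cdot\frac{K'}{K}.$$
Thus $L(\cdot\mid x)$ is a distribution function on $[0,x]$ with $L(y\mid x)\le\big(K(y)/K(x)\big)^{1-1/n}$. Because $\bar v\ge w$ and $w$ is increasing, every participating type $x>0$ satisfies
$$\beta_r(x)\ge\int_0^x\max\{r,w(y)\}\,dL(y\mid x)\ge\int_0^x\max\{r,w(y)\}\,d\Big(\frac{K(y)}{K(x)}\Big)^{1-1/n}.$$

Now consider $n$ i.i.d. signals with distribution $K^{1/n}$ and private values $w(s_i)$. The last integral is the expected second-price payment of a winner with signal $x$ in that environment. In both environments the highest signal has distribution $K$, and the same types participate. So at every reserve, first-price revenue is at least the second-price revenue in the i.i.d. environment. The expected surpluses agree by (5), and Fact A applies. $\square$

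## 5 Minimax Regret against the Second-Best Benchmark

We now take values to be private and change the benchmark. Let $\mathrm{OPT}(\mathbf F)$ be the optimal revenue under a known joint distribution $\mathbf F$, subject to Bayesian incentive compatibility and interim individual rationality. For independent values this is Myerson's revenue. Following ABB, the uninformed seller chooses from the class $\mathcal D$ of dominant-strategy, ex post individually rational mechanisms. Define
$$S(\mathcal F)=\inf_{M\in\mathcal D}\ \sup_{\mathbf F\in\mathcal F}\ \big[\mathrm{OPT}(\mathbf F)-\mathrm{Rev}(M,\mathbf F)\big].$$

We consider three classes of distributions on $[0,1]^n$:

- $\mathcal I_{n,\alpha}$ contains the product distributions with $\Pr(v_i=\max v)\le\alpha$ for every $i$. The marginals may differ and may be irregular.
- $\mathcal F_{\rm aff}$ contains the exchangeable affiliated distributions.
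- $\mathcal F_{\rm mix}$ contains the mixtures of i.i.d. distributions.

**Theorem 3.**

1. *For $\alpha\in(0,1]$ and $n\ge2/\alpha$,*
$$R_n-e^{-n\alpha/2}\ \le\ S(\mathcal I_{n,\alpha})\ \le\ R_n+\alpha\big(1+\log(1/\alpha)\big).$$
*In particular, $S(\mathcal I_{n,\alpha})\to R_\infty$ as $\alpha\to0$ and $n\alpha\to\infty$.*
2. *For every $n\ge2$, $S(\mathcal F_{\rm aff})=S(\mathcal F_{\rm mix})=R_n$.*

*The auction $\mathrm{SPA}(\Phi_n)$ achieves the upper bounds in both parts.*

*Proof.* Since $\mathrm{OPT}(\mathbf F)\le\mathbb E[\max v]$, the upper bounds follow from Proposition 2 and Theorem 1. It remains to prove the lower bounds.

**Part 1.** Let $p=\alpha/2$, so that $p\ge1/n>r_n$. Draw $z_1,\dots,z_n$ independently, each distributed as $Q_n(U)$ with $U$ uniform on $[1-p,1]$. Given $z$, define a product distribution $\mathbf F_z$ as follows. With probability $p$, bidder $i$ is *high* and has value $z_i$. Otherwise he is *low* and has value $Q_n(U_i)$, with $U_i$ uniform on $[0,1-p]$.

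The function $Q_n$ is strictly increasing on $[0,1-p]$. Hence low values are almost surely distinct and below every $z_j$. A low bidder can have the highest value only if all bidders are low. It follows that $\Pr(v_i=\max v)\le p+1/n\le\alpha$, so $\mathbf F_z\in\mathcal I_{n,\alpha}$.

A seller who knows $\mathbf F_z$ can offer each bidder $i$ the price $z_i$, in decreasing order of these prices. She collects $\max v$ whenever some bidder is high. Therefore
$$\mathrm{OPT}(\mathbf F_z)\ge\mathbb E_{\mathbf F_z}[\max v]-(1-p)^n.$$
Averaged over $z$, the values are i.i.d. from $F_n^*$. By Lemma 3, every $M\in\mathcal D$ satisfies
$$\mathbb E_z\big[\mathrm{OPT}(\mathbf F_z)-\mathrm{Rev}(M,\mathbf F_z)\big]\ge R_n-(1-p)^n\ge R_n-e^{-n\alpha/2}.$$

**Part 2.** Round $F_n^*$ down to a finite grid in $[r_n,1]$ that contains both endpoints and has mesh at most $\delta$. Let $f$ be the resulting probability mass function. Every grid price earns $r_n$ from a single buyer, so the discrete virtual values vanish below $1$. Under i.i.d. draws from $f$, every $M\in\mathcal D$ therefore earns at most $1-(1-r_n)^n$. By Fact A, this falls short of the expected highest value by at least $R_n-\delta$.

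For $\varepsilon>0$, define a distribution on grid profiles by
$$\pi_\varepsilon(v)\ \propto\ \exp\Big(\frac\varepsilon2\Big(\sum_iv_i\Big)^2\Big)\prod_if(v_i).$$
It is exchangeable and log-supermodular, so it belongs to $\mathcal F_{\rm aff}$. It also belongs to $\mathcal F_{\rm mix}$, because $e^{\varepsilon y^2/2}=\mathbb E[e^{\sqrt\varepsilon Zy}]$ for a standard normal $Z$.

The conditional distributions $\pi_\varepsilon(\cdot\mid v_1)$, indexed by $v_1$, are linearly independent. Indeed, fix $v_3,\dots,v_n$. Up to positive row and column factors, the resulting square submatrix is $(e^{\varepsilon v_1v_2})$, a nonsingular generalized Vandermonde matrix. By symmetry the same holds for each bidder.

Crémer and McLean (1988) show that, on a finite type space, this full-rank condition allows a seller to extract the entire surplus subject to interim individual rationality. Hence $\mathrm{OPT}(\pi_\varepsilon)=\mathbb E_{\pi_\varepsilon}[\max v]$.

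Fix $M$ and let $\varepsilon\downarrow0$. The support is finite, so expectations under $\pi_\varepsilon$ converge to those under i.i.d. draws from $f$. The worst-case regret of $M$ over either class is therefore at least $R_n-\delta$, and $\delta$ is arbitrary. $\square$

**Remark.** In part 1 the informed seller uses only posted prices, so the result is unchanged if she too is restricted to $\mathcal D$. Part 2 relies on interim participation constraints.

## 6 Conclusion

The random reserve of ABB remains exactly optimal with interdependent values and asymmetric bidders, provided that it is used in an English auction and calibrated to market concentration. The reason is inequality (1). Among all $m$-competitive affiliated environments with a given distribution of surplus, the one with $m$ i.i.d. private values produces the stochastically lowest price.

Several questions remain open. One is the second-best regret for exactly i.i.d. bidders, where neither construction in Theorem 3 is available. Another is whether (V2) can be weakened to the single-crossing conditions under which asymmetric English auctions are efficient. A third is whether the first-price auction keeps the guarantee $R_m$ in asymmetric markets.
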